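\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Scan}{\textup{\textsc{Scan}}}
\newcommand{\Open}{\textup{\textsc{Open}}}

\begin{document}

\begin{flushleft}
{\bf\Large Maximum matchings with one depth-first search per phase}

\medskip
Claude. Autonomous unpublished manuscript
\end{flushleft}

\noindent{\bf Abstract.}
Goldberg and Karzanov proved, by way of skew-symmetric flows, that a
maximum matching in a general graph with $n$ vertices and $m$ edges can
be found deterministically in $O(\sqrt n\,m\log(n^2/m)/\log n)$ time. We
give a short proof of this theorem. The only result it quotes is the
linear-time set union algorithm of Gabow and Tarjan.

Our algorithm does not look for shortest augmenting paths. It keeps an
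integer potential at each vertex, and a phase is one depth-first search,
after which each potential changes by at most one. The algorithm works
directly on a graph given as a union of complete bipartite graphs. It
also yields the Goldberg--Karzanov bound for skew-symmetric flows with
unit capacities.

\section{Introduction}

A {\em matching} in an undirected graph is a set of pairwise disjoint
edges. We are concerned with the time that a deterministic algorithm
needs to find a largest one. Our purpose is a simple proof of the
following result, in which the paper of Goldberg and Karzanov
culminates~\cite[Theorem~10.3]{GK04}.

\begin{theorem}\label{tm:main}
For any graph with $n$ vertices and $m$ edges, a maximum matching is
computable in $O(\sqrt n\,m\log(n^2/m)/\log n)$ time.
\end{theorem}

As usual, the graph is simple and has no isolated vertices, and the model
of computation is a random access machine with $O(\log n)$-bit words.

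For bipartite graphs the bound $O(\sqrt n\,m)$ is due to Hopcroft and
Karp~\cite{HK73} and Karzanov~\cite{Kar73}, who augment in phases along
maximal sets of disjoint shortest paths. Feder and Motwani~\cite{FM95}
gained the logarithmic factor by compressing complete bipartite
subgraphs. Micali and Vazirani~\cite{MV80} reached $O(\sqrt n\,m)$ for
general graphs; the proof is in~\cite{Vaz20}. Much faster algorithms have
recently been announced~\cite{LLZ26,OAI26}, but they are randomized.

The proof of Theorem~\ref{tm:main} in~\cite{GK04} has four layers: the
theory of skew-symmetric flows, the shortest regular path algorithm of a
separate paper~\cite{GK96}, a blocking flow algorithm for acyclic
networks, and a symmetric version of the compression algorithm
of~\cite{FM95}. Fremuth-Paeger and Jungnickel~\cite{FJ03} derived the
bound within their theory of balanced flows. The weaker bound
$O(\sqrt n\,m)$ has more accessible proofs, by Gabow~\cite{Gab17} and by
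Mehlhorn and Nobahari~\cite{MN26}; see also~\cite{IKY25} for a slightly
slower method. In~\cite{Gab17,MN26} a phase finds the length of a shortest
augmenting path, builds a graph representing all such paths, and then
runs a second search for a maximal disjoint set of them.

Closest to our method is the relaxed complementary slackness of Gabow and
Tarjan~\cite{GT91}, in the form used by Duan and Pettie~\cite{DP14} for
approximate weighted matching. There, Edmonds' blossoms and dual
variables~\cite{Edm65} are carried over from one iteration to the next,
and edges need only be nearly tight. We borrow this scheme, which is known
to give exact cardinality algorithms too~\cite{DPS11,HP17}. An iteration
of~\cite{DP14} applies different eligibility tests to matched and
unmatched edges, finds a maximal set of augmenting paths, and then finds a
maximal set of blossoms in the updated graph. Its analysis shows that no
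eligible augmenting path survives and that the duals have the right
parity.

Our main simplification is to {\em lower the potential everywhere on the
augmenting paths just used}, somewhat as an auction algorithm changes the
price of an object when it is assigned~\cite{Ber81}. With this rule every
matched edge can be eligible, and the labels left by one search dictate the
whole update. No maximality or parity argument is needed, and the analysis
comes down to three invariants and one inequality. The search is a variant
of that in~\cite[\S8]{GT91}. It absorbs one blossom at a time and never
traces an odd cycle, which shortens its proof and lets it run on a
compressed graph. Finally, we replace the algorithm of~\cite{FM95} by a
counting argument of one paragraph. The idea of that argument goes back to
Lupanov and Nechiporuk; see~\cite{KPSS25} for history and sharper results.

Section~\ref{sec:back} gives the definitions and specifies the task of the
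search. Section~\ref{sec:phase} describes and analyzes the phases, and
Section~\ref{sec:dfs} the search. Section~\ref{sec:compr} compresses the
graph and completes the proof of Theorem~\ref{tm:main}. The concluding
Section~\ref{sec:flow}, which is not needed for that theorem, treats
skew-symmetric flows with unit capacities. We do not reprove the bounds
of~\cite{GK04} for flows with arbitrary capacities.

\section{Preliminaries}\label{sec:back}

Let $M$ be a matching. A vertex is {\em free} if no edge of $M$ meets it.
A path is {\em alternating} if its edges are in turn in and out of $M$. A
simple alternating path $P$ between two different free vertices is
{\em augmenting}, and to {\em augment} along $P$ is to replace $M$ by the
symmetric difference $M\triangle P$.

A {\em biclique} is a pair $(L,R)$ of lists of vertices, its {\em sides}.
It represents all edges $xy$ with $x\in L$, $y\in R$ and $x\ne y$. A
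{\em cover} of a graph is a collection of bicliques that together
represent exactly its edges; repetitions are allowed. The {\em size} of a
cover is the total length of its lists. One biclique per edge gives a
cover of size $2m$.

A {\em relaxed barrier} for a matching $M$ in a graph $H$ consists of a
matching $M'$, obtained from $M$ by augmenting along zero or more disjoint
paths, and pairwise disjoint vertex sets $A,B_1,\dots,B_k$ with the
following properties.
\begin{itemize}
\item[(S1)] An edge with exactly one end in $B_i$ has its other end in $A$.
\item[(S2)] Each $B_i$ contains exactly $(|B_i|-1)/2$ edges of $M'$, and
every vertex free for $M'$ lies in some $B_i$.
\item[(S3)] An edge of $M\cap M'$ with an end in $A$ has its other end in
some $B_i$.
\item[(S4)] Each $B_i$ comes with a {\em record} from which, for any
$v\in B_i$, a perfect matching of the subgraph induced by $B_i-\{v\}$ can
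be read in $O(|B_i|)$ time.
\end{itemize}
Note that (S3) asks nothing of the new edges of $M'$. When there are none,
we have the usual certificate of optimality.

\begin{lemma}\label{lm:opt}
If $M'=M$ in a relaxed barrier, then $M$ is a maximum matching.
\end{lemma}

\begin{proof}
Let $M$ have $f$ free vertices. By (S2) and (S3), these vertices and the
vertices matched to $A$ lie in different sets $B_i$, so $k\ge f+|A|$. Each
$B_i$ has odd size. By (S1), any matching therefore leaves at least
$k-|A|\ge f$ vertices free.
\end{proof}

The next statement is proved in Section~\ref{sec:dfs}.

\begin{theorem}\label{tm:search}
Given a matching in a graph with $n$ vertices and a cover of size $c$, a
relaxed barrier can be found in $O(n+c)$ time.
\end{theorem}

Its proof uses incremental tree set union, in the following form.

\begin{theorem}[\cite{GT85}]\label{tm:gt}
Consider three operations on a rooted forest with at most $n$ vertices:
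add an unmarked root or leaf; mark a vertex that is not a root; return the
nearest unmarked ancestor $\mathrm{find}(v)$ of a vertex $v$ (possibly $v$
itself). Any $k$ operations can be performed on-line in $O(n+k)$ time.
\end{theorem}

\section{Potentials and Phases}\label{sec:phase}

Let $G=(V,E)$ have $n$ vertices and be given by a cover of size $c$. The
algorithm groups the vertices into nested {\em nodes}. A node is either a
vertex of $G$ or a {\em complex node}, which is a set $B_i$ found in an
earlier phase and kept together with its record. The elements of $B_i$ are
themselves nodes, called its {\em members}. Thus every node contains an
odd number of vertices of $G$. A complex node may have a single member,
and it is then regarded as different from that member.

We maintain a partition of $V$ into {\em top nodes}, a set $M\subseteq E$
that forms a matching on the top nodes, and a {\em potential}
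$\pi:V\to\mathbb Z$. Initially the top nodes are the vertices,
$M=\emptyset$ and $\pi=0$.

To {\em expand} a complex top node $X$ at a member $Y$, we destroy $X$,
make its members top nodes, and add to $M$ a perfect matching of the
members other than $Y$, read from the record. If an edge of $M$ meets $X$,
we always take for $Y$ the member that this edge meets.

A {\em phase} consists of three steps.
\begin{itemize}
\item[(P1)] Let $H$ be the graph on the top nodes formed by $M$ and by all
edges $uv\in E$ between different top nodes with $\pi(u)+\pi(v)\ge0$. Find
a relaxed barrier $M',A,B_1,\dots,B_k$ for $M$ in $H$, and replace $M$ by
$M'$.
\item[(P2)] For each $B_i$, increase $\pi$ by one at all vertices of $G$
inside it, make $B_i$ a complex top node, and remove the edges inside it
from $M$.
\item[(P3)] For each node in $A$, decrease $\pi$ by one at all its
vertices and, if it is complex, expand it (but not its members).
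\end{itemize}
By (S2), the nodes in $A$ are matched, and $M$ remains a matching on the
top nodes. The edges of $H$ between members of $B_i$ are called
{\em stored} for as long as the complex node $B_i$ exists.

For the analysis, define the {\em load} of an edge $uv\in E$ as
$$
 \lambda(uv):=\pi(u)+\pi(v)-2d(uv),
$$
where $d(uv)$ is the number of existing complex nodes, at all levels of
nesting, that contain both $u$ and $v$. For an edge between different top
nodes, the load is just $\pi(u)+\pi(v)$.

\begin{lemma}\label{lm:inv}
After $t$ phases:
\begin{itemize}
\item[\rm(I1)] every edge has load at most $1$;
\item[\rm(I2)] every edge of $M$ and every stored edge has load at least
$-2$;
\item[\rm(I3)] $\pi\le t$, and every free top node contains a vertex of
potential $t$.
\end{itemize}
\end{lemma}

\begin{proof}
This is clear for $t=0$. Consider a phase, and give each node of $H$ the
sign $+1$ if it is in some $B_i$, $-1$ if it is in $A$, and $0$ otherwise.
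An edge $uv$ inside one node of $H$ or inside one $B_i$ keeps its load,
because a change of $\pm2$ in $\pi(u)+\pi(v)$ comes with a change of
$\pm1$ in $d(uv)$. Call the other edges {\em crossing}. The load of a
crossing edge changes by the sum of the signs at its ends.

For a crossing edge of $H$ this sum is at most $0$, by (S1). A crossing
edge not in $H$ had load at most $-1$ and gains at most $2$. This gives
(I1).

Every edge of $H$ starts the phase with load at least $-2$. The edges that
are stored before or after the phase are not crossing, and they include
those added to $M$ by expansions. So for (I2) it remains to check the
crossing edges of $M'$. If such an edge was in $M$, the sum of its signs
is nonnegative, by (S3). Otherwise it had load at least $0$ and loses at
most $2$.

Finally, expansions create no free nodes. By (S2), a top node that is free
after the phase is some $B_i$ with a member that was free before. The
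potentials in that member have grown by one, and no potential has grown by
more. This gives (I3).
\end{proof}

\begin{lemma}\label{lm:time}
Each of the first $O(n)$ phases takes $O(n+c)$ time.
\end{lemma}

\begin{proof}
By (I1), the edges of $H$ outside $M$ have $\pi(u)+\pi(v)\in\{0,1\}$. With
one bucket sort, split every list $L$ of the cover into the lists
$L_j:=\{v\in L:\pi(v)=j\}$. Replace each biclique $(L,R)$ by the bicliques
$(L_j,\,R_{-j}\cup R_{1-j})$ with $L_j\ne\emptyset$, and add a biclique for
each edge of $M$. In every entry, replace the vertex by its top node, but
remember the vertex, so that an edge chosen in $H$ is known as an edge of
$G$. The result is a cover of $H$ of size at most $2c+n$, and
Theorem~\ref{tm:search} applies. Steps (P2) and (P3) take $O(n)$ time if
each node keeps a list of its vertices.
\end{proof}

\begin{lemma}\label{lm:gap}
For a positive integer $t=O(n)$, one can find in $O(t(n+c))$ time a
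matching $M$ in $G$ such that every matching $N$ in $G$ satisfies
$$
  t\,(|N|-|M|)\le|N\triangle M|.
$$
\end{lemma}

\begin{proof}
Run $t$ phases, and fix the resulting $\pi$, $\lambda$ and family
$\mathcal X$ of complex nodes. Now expand all complex nodes from the top
down, without changing $\pi$. A free node is expanded at a member that
contains a vertex of potential $t$, which is possible by (I3). This takes
$O(nt)$ time. We obtain a matching $M$ in $G$ whose edges have load at
least $-2$ and whose free vertices have potential $t$. Also, $M$ matches
all but one of the vertices of each $X\in\mathcal X$ within $X$.

For any matching $N$, with vertex set $V(N)$, the total load is
$$
 \lambda(N)=\sum_{v\in V(N)}\pi(v)\;-\;
   2\sum_{X\in\mathcal X}|\{e\in N: e\mbox{ lies inside }X\}|.
$$
Compare this with the same expression for $M$. Inside each $X$, the
matching $N$ has no more edges than $M$. The potential equals $t$ on
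$V(N)-V(M)$ and is at most $t$ on $V(M)-V(N)$. Together with (I1), this
gives
$$
 2t\,(|N|-|M|)\;\le\;\lambda(N)-\lambda(M)\;\le\;|N-M|+2|M-N|,
$$
and the right side is at most $2|N\triangle M|$.
\end{proof}

Take $t=\lceil\sqrt n\,\rceil$. Since $|N\triangle M|\le n$, the matching
$M$ is at most $\sqrt n$ edges short of maximum. Apply
Theorem~\ref{tm:search} repeatedly to $G$ itself until the matching stops
growing. This takes at most $\sqrt n+1$ searches, and the result is
maximum by Lemma~\ref{lm:opt}. We have obtained the following.

\begin{theorem}\label{tm:cover}
In a graph with $n$ vertices given by a cover of size $c$, a maximum
matching can be found in $O(\sqrt n\,(n+c))$ time.
\end{theorem}

\section{Finding a Relaxed Barrier}\label{sec:dfs}

This section proves Theorem~\ref{tm:search}. The matching $M$ stays fixed
during the search, and $\mu(v)$ denotes the {\em mate} of a matched vertex
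$v$, the other end of its edge in $M$.

\subsection{The Search}

At first all vertices are {\em unreached}. A reached vertex either is
{\em inner} or belongs to a {\em blossom}. Blossoms are disjoint vertex
sets, each with a distinguished vertex, its {\em base}. As long as there
is an unreached free vertex $r$, we call $\Open(r)$.

\medskip\noindent
$\Open(b)$: Create the blossom $\{b\}$ with base $b$, call $\Scan(b)$, and
then declare the blossom of $b$ {\em closed}.

\medskip\noindent
$\Scan(x)$: While $x$ has a neighbor $y$ that is {\em available}, meaning
that $y$ is unreached or lies in a closed blossom, do the following.
\begin{itemize}
\item[(D1)] If $y$ is unreached and matched, make $y$ inner and call
$\Open(\mu(y))$. We call $x$ the {\em parent} of $y$, and $y$ the parent
of $\mu(y)$.
\item[(D2)] If $y$ lies in a closed blossom $B$ with base $b$, move
$\mu(b)$ and all vertices of $B$ into the blossom of $x$, so that $B$
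ceases to exist. Then call $\Scan(\mu(b))$.
\item[(D3)] If $y$ is unreached and free, make $y$ inner, output an
augmenting path ending with the edge $xy$ (described below), and abort all
running calls.
\end{itemize}

A blossom is {\em open} while the call that created it is running. If that
call is aborted, the blossom is {\em dead} and never changes again. Of two
blossoms, the one created later is {\em younger}. A vertex $x$ is
{\em current} when $\Scan(x)$ is the innermost running call, and
{\em finished} once $\Scan(x)$ has returned without being aborted.

The following facts are immediate from the rules. The current vertex lies
in the youngest open blossom, only this blossom can gain vertices, and all
younger blossoms are closed. Blossoms are never split. All vertices of a
closed blossom are finished. A matched vertex is inner exactly when its
mate is a base, and the vertices of a blossom other than its base are
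matched among themselves. The next proof also shows that $\mu(b)$ exists
in (D2).

\begin{lemma}\label{lm:stack}
{\rm(a)} The base of a blossom was reached before its other vertices.

{\rm(b)} Let $x$ be current and lie in the blossom $C$. Let $y$ have been
current at some moment when $x$ was already reached; for instance, $y$ may
be any finished neighbor of $x$. Then $y$ lies in $C$ or in a closed
blossom younger than $C$.
\end{lemma}

\begin{proof}
A finished neighbor qualifies because it had no unreached neighbor at the
end of its scan. Suppose that (a) has held so far. Then $C$ was created no
later than $x$ was reached, so $C$ has been open ever since the moment
named in (b). Throughout this period the youngest open blossom was $C$ or
a younger one. The vertex $y$ started in such a blossom and could move
only to such blossoms. This proves (b).

In particular, the blossom $B$ in (D2) is younger than $C$, so it was
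created by a step (D1) while $C$ was open. Hence $\mu(b)$ exists, and it
and all vertices of $B$ were reached after the base of $C$. Thus (a)
continues to hold.
\end{proof}

\begin{corollary}\label{cor:same}
{\rm(a)} Adjacent finished vertices lie in the same blossom.

{\rm(b)} A finished vertex that is not a base lies in the same blossom as
its parent.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lm:stack}(b) just before $\Scan(x)$ returns, when no
neighbor of $x$ is in a closed blossom. Taking for $y$ a neighbor that
finished earlier gives (a). If $x$ was once inner, taking for $y$ its
parent gives (b). Any other vertex in (b) is a former base, and (D2) moved
it together with its parent.
\end{proof}

\subsection{Paths and the Barrier}

With each call $\Scan(v)$ we associate a path $P(v)$ ending at $v$. For a
free vertex $r$, the path $P(r)$ is $r$ alone. Otherwise the call comes
from a step of some $\Scan(x)$, and $P(v)$ extends $P(x)$:
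\begin{itemize}
\item in (D1), append $y$ and then $v=\mu(y)$;
\item in (D2), append $P(b,y)$ in reverse, from $y$ to $b$, and then
$v=\mu(b)$.
\end{itemize}
Here, for $y$ in a closed blossom with base $b$, we write $P(b,y)$ for the
part of $P(y)$ from the end of $P(b)$ onward. This makes sense because
$\Scan(y)$ ran within $\Open(b)$, by Lemma~\ref{lm:stack}(a), so $P(y)$
extends $P(b)$. The path output in (D3) is $P(x)$ followed by $y$.

\begin{lemma}\label{lm:path}
{\rm(a)} If $v$ lies in a closed blossom $B$ with base $b$, then $P(b,v)$
lies in $B$.

{\rm(b)} $P(v)$ is a simple alternating path of even length starting at a
free vertex. While $\Scan(v)$ is running, each vertex of $P(v)$ lies in an
open blossom or is the mate of the base of one.
\end{lemma}

\begin{proof}
Both parts go by induction on the time of the call $\Scan(v)$. Let $x,y$
be as in the step that made this call.

(a) Let $v\ne b$. It suffices to show that $x$ and the appended vertices
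lie in $B$. For (D1), apply Corollary~\ref{cor:same}(b) to $v$ and then to
$y$. For (D2), the appended vertices other than $v$ lay in the absorbed
blossom, by induction, and the step put them in one blossom with $x$ and
$v$.

(b) Before the step, each appended vertex was unreached, or in a closed
blossom (by (a)), or the mate of the base of a closed blossom. So it is not
on $P(x)$. In particular $xy\notin M$, and the part of $P(v)$ from $y$ to
$v$ is a simple alternating path that begins and ends with an edge of $M$.
After the step the appended vertices are placed as claimed. The blossoms
open at that time stay open while $\Scan(v)$ runs.
\end{proof}

At the end, let $B_1,\dots,B_k$ be the closed blossoms, and let $A$ consist
of the inner vertices and all vertices of the output paths. By
Lemma~\ref{lm:path}(b), these paths are augmenting, and their vertices end
up inner or in dead blossoms. So $A$ is disjoint from the $B_i$. Each path
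uses only vertices reached during its own outermost call, by
Lemma~\ref{lm:stack}(a), so the paths are disjoint. Augmenting along all
of them gives $M'$. Note that a vertex whose scan was aborted lies on an
output path. We now check the four properties.

(S1) A neighbor of $B_i$ outside $B_i$ is reached, and it is not finished,
by Corollary~\ref{cor:same}(a). So it is inner or its scan was aborted. In
both cases it is in $A$.

(S2) The matchings $M'$ and $M$ agree on $B_i$. A vertex free for $M'$ is
on no output path, so it started an outermost call that was not aborted.
Its blossom was closed and, having a free base, was never absorbed.

(S3) An edge of $M\cap M'$ meets no output path. If one of its ends is in
$A$, that end is inner. The other end is then a base whose scan was not
aborted, so its blossom is closed.

(S4) Let $b$ be the base of $B_i$. The required matching is the symmetric
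difference of $P(b,v)$ and the part of $M$ inside $B_i$. As
in~\cite{Gab76}, we keep with each scanned vertex its edge of $M$ and the
edge $xy$ that led to its scan. The recursive definition then lists the
edges of $P(b,v)$, or of an output path, in constant time per edge. These
data for the vertices of $B_i$ form its record.

\subsection{Implementation in Linear Time}

Apply Theorem~\ref{tm:gt} to the forest given by the parents, marking a
vertex as soon as it is finished and not a base. Let $y$ be finished. By
Corollary~\ref{cor:same}(b), $z=\mathrm{find}(y)$ lies in the blossom of
$y$, and $z$ is either unfinished or the base. Hence this blossom is closed
exactly when $z$ is finished, and then $z$ is its base. No other
representation of blossoms is needed.

It remains to find available neighbors. Suppose that $y$ is unavailable at
a moment when $x$ is current. By Lemma~\ref{lm:stack}(a), any blossom that
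contains $y$ then or later already exists at that moment. It is not closed
at that moment, since closed blossoms gain no vertices, and it cannot
become closed while $\Scan(x)$ runs. So $y$ stays unavailable during
$\Scan(x)$. Therefore $\Scan(x)$ may go once through the occurrences of $x$
in the cover. For each occurrence, it requests available vertices from the
opposite side of the biclique until there are none.

Each side $R$ has a pointer that moves once along $R$, skipping reached
vertices. It also has a queue, to which each entry of $R$ is appended when
its vertex becomes finished. A request from $x$ returns an unreached vertex
if the pointer finds one. Otherwise, if the queue is empty, the answer is
``none''. If not, let $y$ be the head of the queue.
\begin{itemize}
\item If $y$ is in a closed blossom, return $y$.
\item Otherwise $y$ is in the blossom of $x$, by Lemma~\ref{lm:stack}(b).
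If $y$ is the only entry, answer ``none''. If not, delete $y$ and repeat
with the new head.
\end{itemize}
At the start of each request, all vertices deleted from the queue lie in
the same blossom as its head. Indeed, when a request deletes something,
the old head, the deleted vertices and the new head all end up in the
blossom of $x$, the last one by (D2) if it is returned. So the answer
``none'' is given only when all finished vertices of $R$ lie in the
blossom of $x$, and it is correct.

Each vertex is scanned at most once, so there are $O(n)$ steps (D1)--(D3)
and $O(n+c)$ requests. Pointer moves and queue operations number $O(c)$ in
total. The search thus takes $O(n+c)$ time, which proves
Theorem~\ref{tm:search}.

\section{Compression of Dense Graphs}\label{sec:compr}

Let $G$ be as in Theorem~\ref{tm:main}, and put
$\beta:=\log(n^2/m)/\log n$, with logarithms to the base $2$. Since
$n^2/m>2$, we have $\beta>1/\log n$.

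\begin{lemma}\label{lm:compr}
A cover of $G$ of size $O(m\beta)$ can be found in $O(m\log n)$ time.
\end{lemma}

\begin{proof}
If $m\le n^{7/4}$ or $n$ is bounded, one biclique per edge will do.
Otherwise put
$$
  q:=\lceil n^2/m\rceil,\qquad
  k:=\left\lfloor\frac{\log n}{2\log(3q)}\right\rfloor .
$$
Then $k\ge1$, $1/k=O(\beta)$ and $(3q)^k\le\sqrt n$. Divide the vertices
into $\lceil n/(kq)\rceil$ blocks of size at most $kq$. For each vertex $v$
and each block, cut the set of neighbors of $v$ in the block into
{\em pieces} of size $k$ and at most one smaller nonempty piece. For each
set $R$ that occurs as a piece, form the biclique $(L,R)$, where $L$ lists
the vertices that have $R$ as a piece. These bicliques form a cover, and
they are found by sorting the pieces. The sides $L$ have total length at
most
$$
  2m/k+n\lceil n/(kq)\rceil\le 3m/k+n .
$$
A block has at most $\sum_{i\le k}\binom{kq}{i}\le(3q)^k\le\sqrt n$ subsets
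of size at most $k$. So the sides $R$ have total length at most
$k\sqrt n\,\lceil n/(kq)\rceil=O(n^{3/2})$. Both totals are $O(m\beta)$,
since $m\beta>n^{7/4}/\log n$.
\end{proof}

The size $c$ of this cover is at least $n$, as $G$ has no isolated
vertices. So Theorem~\ref{tm:cover} gives a maximum matching in
$O(\sqrt n\,m\beta)$ time, which dominates the time to build the cover.
This completes the proof of Theorem~\ref{tm:main}.

\section{Applications to Skew-Symmetric Flows}\label{sec:flow}

A digraph is {\em skew-symmetric} if it has an involution $x\mapsto x'$
without fixed points, acting on its vertices and on its arcs, that takes an
arc from $x$ to $y$ to an arc from $y'$ to $x'$. Fix a source $s$, and call
the vertices other than $s,s'$ {\em internal}. For unit capacities, an
{\em integer symmetric flow} is a set $F$ of arcs with $F'=F$ that enters
and leaves each internal vertex equally often. Its {\em value} is its net
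outflow from $s$. Let $\Delta$ be the sum, over the internal vertices, of
the smaller of the indegree and the outdegree. We assume that $\Delta\ge1$
and that no vertex is isolated. The next bound is that
of~\cite[Corollary~9.2]{GK04}.

\begin{theorem}
In a skew-symmetric digraph with $m$ arcs of unit capacity, an integer
symmetric flow of maximum value can be found in $O(m\sqrt\Delta)$ time.
\end{theorem}

\begin{proof}
Let $I(x)$ be the set of arcs entering $x$. For $F=F'$, conservation at
$x$ says that $F\cap I(x)$ can be paired off with $F\cap I(x')$. Fix such
pairings, and let $a$ be followed by $b'$ whenever $a$ is paired with $b$.
This splits $F$ into a symmetric family of trails, and dropping those that
do not go from $s$ to $s'$ does not lower the value. So we may delete the
arcs entering $s$ or leaving $s'$. The arcs from $s$ to $s'$ can be put in
the flow and deleted too.

Define a graph $K$ whose vertices are the arcs entering internal vertices.
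Such an arc either leaves $s$ or has two internal ends; in the latter case
call it internal. Each pair $a,a'$ of internal arcs is joined by an
{\em idle} edge. Each pair $x,x'$ of internal vertices contributes the
biclique $(I(x),I(x'))$ of {\em transit} edges. Thus $K$ has a cover of
size $O(m)$, and the idle edges form a matching $M_0$.

Let $N$ be a matching in $K$ that covers all internal arcs. The arcs
covered by its transit edges, together with their images under the
involution, form a flow of value $2|N|-2|M_0|$. By the pairing above,
every flow arises in this way. Any maximum matching $N$ yields one that
covers all internal arcs: augment $M_0$ along the components of
$N\triangle M_0$ that are augmenting for $M_0$. So it suffices to find a
maximum matching in $K$.

Take $M$ from Lemma~\ref{lm:gap} with $t=\lceil\sqrt\Delta\,\rceil+1$. Let
$N$ be a maximum matching obtained from $M$ by augmenting along $g$
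disjoint paths. A matching has at most $\Delta/2$ transit edges, so these
paths contain at most $\Delta$ of them. Since idle edges are pairwise
disjoint, the paths contain at most $\Delta+g$ idle edges. Hence
$tg\le2\Delta+g$, and so $g\le2\sqrt\Delta$. At most $2\sqrt\Delta+1$
further searches finish the computation.
\end{proof}

\end{document}
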